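# High Frequency Gravitational Wave Bounds from Pulsar Winds

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-frequency gravitational waves (HFGWs) convert into photons in the electromagnetic field of a neutron star. Existing bounds of this kind use only the magnetosphere. We show that the relativistic wind of an energetic pulsar is a far better converter: its field falls as $1/r$ and its plasma is almost non-dispersive at radio frequencies. Averaged over a ring around the pulsar, the conversion probability is at least $GL_{\rm iso}/c^5$, where $L_{\rm iso}$ is the isotropic-equivalent Poynting luminosity of the time-averaged field. This bound is independent of the angular profile of the wind and of the dissipation of its stripes, and is insensitive to smooth fields in the surrounding nebula. For a split-monopole wind with obliquity up to $70^\circ$, published radio observations then give $h_c\lesssim4\times10^{-21}$ at 6 GHz from PSR J2229+6114, and $h_c\lesssim2\times10^{-19}(f/{\rm GHz})^{-0.65}$ above 150 MHz from the Crab. These limits are three to five orders of magnitude below those from the Galactic population of magnetospheres. The 6 GHz limit is about 250 times stronger than the best geomagnetic one.

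## 1 Introduction

Gravitational waves (GWs) have been detected by ground-based interferometers [1], and pulsar timing arrays have found evidence for a background at nHz frequencies [2]. Far above the kHz range, no strong signal is expected from ordinary astrophysical sources. A stochastic GW background (SGWB) there would point to new physics or to exotic compact objects [3].

At these frequencies, most searches rely on the inverse Gertsenshtein effect, in which a GW crossing an external electromagnetic field generates a photon of the same frequency [4–6]. Limits have been derived from planetary fields [7, 8], the Milky Way [9–11], galaxy clusters [12, 13], M87 [14] and possible primordial fields [12, 15]. The radio band is especially difficult, because interstellar plasma dephases the photon from the graviton within a few astronomical units.

Neutron stars (NSs) compensate for a short path with a very strong field. Conversion in single magnetospheres was studied in Refs. [16–18]. Dandoy, Bertólez-Martínez and Costa [19] summed the emission of all Galactic NSs and obtained limits that were competitive between $10^8$ and $10^{12}$ Hz. More recently, a search for geomagnetic conversion in VLA and ALMA data improved on those limits by up to three orders of magnitude. It reached $h_c\lesssim10^{-18}$ at its most sensitive point between 1 GHz and 1 THz [8].

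The NS calculations above describe the magnetosphere, whose dipole field falls as $r^{-3}$. Beyond the light cylinder, however, a relativistic wind carries the field outward, and it falls only as $1/r$ [20, 21]. Field strength times path length is then independent of distance up to the termination shock, about $10^{17}$ cm from a young pulsar.

In this work we compute the conversion in this wind and turn it into limits on the SGWB. Relativistic outflows have been considered before for GWs that excite magnetohydrodynamic waves in gamma-ray bursts [22] and for conversion in blazar jets [23]. The mixing formalism and the wind model are also taken from the literature. To our knowledge, the lower bound of Sec. 2.2 and the resulting limits are new. All numbers are analytic evaluations based on published measurements.

Sec. 2 derives the conversion probability. Sec. 3 gives the induced photon flux and the upper limits, and Sec. 4 concludes. The wind model is described in App. A, and the magnetospheric signal is bounded in App. B.

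## 2 Graviton-Photon Conversion in Pulsar Winds

We use Gaussian units and set $c=1$, restoring it in final results. Consider a GW $h_{ij}\propto e^{-i\omega(t-\ell)}$ in the transverse-traceless gauge, with $\ell=\mathbf n\cdot\mathbf x$ and $\mathbf n$ pointing to the observer. To first order in $h$, Maxwell's equations are those of a medium with $\mathbf D=\mathbf E-h\mathbf E$ and $\mathbf H=\mathbf B+h\mathbf B$. In a slowly varying background, the GW therefore drives the current

$$
4\pi\mathbf j=-\partial_t(h\mathbf E)-\nabla\times(h\mathbf B)\simeq i\omega\,h\mathbf F,\qquad \mathbf F\equiv(\mathbf E+\mathbf n\times\mathbf B)_\perp . \tag{2.1}
$$

Here $\perp$ means transverse to $\mathbf n$, and we used $\mathbf n\times(h\mathbf B)=-h(\mathbf n\times\mathbf B)$. The electric term must be kept, since $E\simeq B$ in a relativistic wind.

Write the induced electric field as $\mathbf a(\ell)e^{-i\omega(t-\ell)}$. In the eikonal limit, the wave equation with plasma frequency $\omega_p$ becomes [6]

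$$
\frac{d\mathbf a}{d\ell}=-i\frac{\omega_p^2}{2\omega}\,\mathbf a-\frac{i\omega}{2}\,h\mathbf F . \tag{2.2}
$$

Its solution is $\mathbf a=-\tfrac{i\omega}{2}h\mathbf K$, where

$$
\mathbf K=\int d\ell\;\mathbf F\,e^{-i\varphi(\ell)},\qquad \varphi(\ell)=\int_\ell^{\rm obs}d\ell'\,\frac{\omega_p^2}{2\omega}. \tag{2.3}
$$

The photon energy flux is $|\mathbf a|^2/8\pi$, and the GW flux is $\omega^2(|h_+|^2+|h_\times|^2)/32\pi G$. For unpolarized GWs, $\langle h^\dagger h\rangle$ equals $|h_+|^2+|h_\times|^2$ times the transverse identity. The conversion probability is thus

$$
P=\frac{G}{c^4}\,|\mathbf K|^2 . \tag{2.4}
$$

For a static magnetic field this is the usual expression, as used in Ref. [19].

The field of an oblique rotator oscillates at the spin frequency $\Omega_s$. Its harmonics radiate at $\omega+m\Omega_s$, and for a stationary SGWB their powers add. Keeping only $m=0$ therefore gives a lower bound on the signal. From now on, $\mathbf E$ and $\mathbf B$ denote fields averaged over a rotation.

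Far outside the light cylinder the flow is radial and ultrarelativistic. The mean fields inside the wind zone $r<R$ then take the form (App. A)

$$
\mathbf E=-\nabla\Phi(\hat{\mathbf r}),\qquad \mathbf B=\hat{\mathbf r}\times\mathbf E , \tag{2.5}
$$

where the potential $\Phi$ depends only on direction. We first neglect the phase $\varphi$ and all fields outside $R$, and restore both in Sec. 2.3.

Let $\psi$ be the angle between $\hat{\mathbf r}$ and $\mathbf n$, and let $\chi$ be the position angle on the sky. A ray with impact parameter $b$ has $r=b/\sin\psi$ and $|d\ell|/r=d\psi/\sin\psi$. It is inside the wind for $\psi_0<\psi<\pi-\psi_0$, where $\sin\psi_0=b/R$. Eq. (2.5) gives

$$
\mathbf E+\mathbf n\times\mathbf B=(1-\cos\psi)\,\mathbf E+(\mathbf n\cdot\mathbf E)\,\hat{\mathbf r},\qquad \mathbf n\cdot\mathbf E=-E_\psi\sin\psi .
$$

The components of $\mathbf F$ along $\hat{\mathbf b}$ and $\hat{\boldsymbol\chi}$ are therefore $F_b=-(1-\cos\psi)E_\psi$ and $F_\chi=(1-\cos\psi)E_\chi$. Integrating along the ray,

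$$
K_b=\int_{\psi_0}^{\pi-\psi_0}\!d\psi\,\tan\frac\psi2\;\partial_\psi\Phi,\qquad
K_\chi=-\int_{\psi_0}^{\pi-\psi_0}\!d\psi\,\frac{\partial_\chi\Phi}{2\cos^2(\psi/2)} . \tag{2.6}
$$

The impact parameter enters only through the end points. In a dipole field, by contrast, the probability falls as $b^{-4}$.

### 2.1 Axial Trajectory

The simplest case is an aligned rotator seen along its spin axis. For the split monopole, $\partial_\psi\Phi=V_0\sin\psi\,{\rm sgn}(\cos\psi)$, and the spin-down luminosity is $L=\tfrac23cV_0^2$. For $b\ll R$, Eq. (2.6) gives $K_\chi=0$ and

$$
K_b=V_0\int_0^\pi d\psi\,(1-\cos\psi)\,{\rm sgn}(\cos\psi)=-2V_0,\qquad P=\frac{6GL}{c^5}. \tag{2.7}
$$

With the luminosity of the Crab this is $8\times10^{-21}$. It holds over an area set by the termination shock rather than by the stellar radius.

### 2.2 Generic Trajectory

For a general orientation, $\mathbf K$ depends on the whole function $\Phi$. It can also interfere with the amplitude generated in the nebula. We therefore isolate a part of $\mathbf K$ that is insensitive to both.

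Let $\langle\cdot\rangle$ denote the average over $\chi$ at fixed $b$, and define

$$
Q(b)=\langle\mathbf K\cdot\mathbf e_2\rangle,\qquad
\mathbf e_2=\cos\chi\,\hat{\mathbf b}+\sin\chi\,\hat{\boldsymbol\chi}=(\cos2\chi,\ \sin2\chi). \tag{2.8}
$$

Since $\mathbf e_2$ is a unit vector, the Cauchy–Schwarz inequality gives

$$
\langle P\rangle\ge\frac{G}{c^4}\,|Q|^2 . \tag{2.9}
$$

To evaluate the wind contribution $Q_{\rm w}$, set $\Phi_1(\psi)=\langle\Phi\cos\chi\rangle$. Integration by parts gives $\langle\sin\chi\,\partial_\chi\Phi\rangle=-\Phi_1$. The two integrals in Eq. (2.6) then combine into a total derivative:

$$
Q_{\rm w}=\int_{\psi_0}^{\pi-\psi_0}\!d\psi\left[\tan\frac\psi2\;\Phi_1'+\frac{\Phi_1}{2\cos^2(\psi/2)}\right]
=\left[\tan\frac\psi2\;\Phi_1(\psi)\right]_{\psi_0}^{\pi-\psi_0}. \tag{2.10}
$$

Let $V_*=r|\mathbf B|$, evaluated directly behind the pulsar at $\hat{\mathbf r}=-\mathbf n$. This is the magnitude of the angular gradient of $\Phi$ there, and we measure $\chi$ from the direction of that gradient. We take $\Phi$ to be smooth near $\pm\mathbf n$.

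Even orders of the Taylor expansion of $\Phi$ drop out of $\Phi_1$, so

$$
\Phi_1(\pi-\psi_0)=\tfrac12V_*\sin\psi_0+O(\psi_0^3),\qquad \Phi_1(\psi_0)=O(\psi_0).
$$

The upper limit in Eq. (2.10) contributes $V_*\cos^2(\psi_0/2)+O(\psi_0^2)$, and the lower limit is $O(\psi_0^2)$. Hence

$$
Q_{\rm w}=V_*+O(b^2/R^2). \tag{2.11}
$$

The mean field behind the pulsar has Poynting flux $cV_*^2/4\pi r^2$, so its isotropic-equivalent luminosity is $L_{\rm iso}=cV_*^2$. Up to corrections of order $b^2/R^2$, we obtain our main result:

$$
\boxed{\;\langle P\rangle\ \ge\ \frac{G\,L_{\rm iso}}{c^5}\;} \tag{2.12}
$$

It holds on every ring well inside the wind zone. It does not depend on the structure of the wind in other directions, including radial jets and current sheets.

As a check, take $\Phi=V_*x/r$, with $\mathbf n$ along $z$. Then

$$
\mathbf F=V_*\left(\frac{x^2}{r^3}-\frac1r+\frac{z}{r^2},\ \frac{xy}{r^3}\right).
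$$

Direct integration for $b\ll R$ gives $\mathbf K=V_*\mathbf e_2+V_*[1-2\ln(2R/b)]\,\hat{\mathbf x}$, in agreement with Eq. (2.11). A uniform external amplitude can cancel the second term on a given ring, but not the first. The coefficient in Eq. (2.12) is therefore the best possible if such amplitudes are allowed. Without this cancellation the probability is considerably larger.

### 2.3 Plasma and Nebular Corrections

**Dispersion.** In the frame of a flow with Lorentz factor $\Gamma$, the wave frequency is at least $\omega/2\Gamma$, while the field is $B/\Gamma$. The plasma thus responds as if unmagnetized when $\omega\gg eB/m_ec$. For our targets $B\lesssim3$ mG, so this holds above 1 MHz. The QED correction to the refractive index is negligible.

For waves near the light cone, $\omega_p^2=4\pi e^2n_e/\gamma m_e$, where $n_e$ is the density of electrons and positrons and $1/\gamma$ is their mean inverse Lorentz factor [24]. With $n_e=\dot N/4\pi r^2c$, the phase accumulated across the wind is at most

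$$
\delta=\frac{r_e\dot N}{4f\gamma b}, \tag{2.13}
$$

where $r_e$ is the classical electron radius.

We write $\dot N=2\mathcal McV_0/e$, where $\mathcal M$ is the pair multiplicity. Cascade calculations give $\mathcal M$ up to a few times $10^5$ [25], and estimates of $\gamma$ range from $10^2$ to $10^6$. We take $\mathcal M=10^5$ and the unfavourable value $\gamma=10^2$. This gives:

- for the Crab, $\delta=0.015\,({\rm GHz}/f)$ at $3''$ from the pulsar;
- for J2229+6114, $\delta\le0.004$ at $1''$ and 6 GHz.

The effect on $|Q_{\rm w}|$ is of second order. After removing an overall phase, $|\varphi|\le\delta/2$, so $1-\cos\varphi\le\delta^2/8$. Also $|\mathbf F|=(1-\cos\psi)|\mathbf E|$, which implies $\int|\mathbf F|\,d\ell\le2V_{\max}\ln(2R/b)$, where $V_{\max}$ is the largest value of $r|\mathbf B|$. Dispersion therefore lowers $|Q_{\rm w}|$ by at most

$$
\tfrac14\,\delta^2\,V_{\max}\ln(2R/b). \tag{2.14}
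$$

This is 2% of $V_*$ for the Crab at 150 MHz, and less in all our other cases. If $\mathcal M/\gamma$ were ten times larger, the lowest usable frequency would rise by the same factor.

The GW also moves the particles directly, producing a current of order $en_ec\,h$. Relative to Eq. (2.1) this is of order $e\dot N/\omega rV_*\lesssim10^{-8}$, and we neglect it.

**Fields outside the wind.** These add an amplitude $\mathbf K_{\rm ext}(\mathbf b)$, so that $Q=Q_{\rm w}+Q_{\rm ext}$. Terms in $\mathbf K_{\rm ext}$ that are constant or linear in $\mathbf b$ average to zero against $\mathbf e_2$, however large they are. The leading term is

$$
Q_{\rm ext}=\frac{b^2}{8}\left[(\partial_x^2-\partial_y^2)K_{{\rm ext},x}+2\,\partial_x\partial_yK_{{\rm ext},y}\right]_{\mathbf b=0}+O(b^4). \tag{2.15}
$$

For an amplitude that varies on the scale $R$, this gives $|Q_{\rm ext}|\lesssim\tfrac12(b/R)^2|\mathbf K_{\rm ext}|$. Even $|\mathbf K_{\rm ext}|=10V_*$ changes $Q$ by only about 20% at $b=R/5$.

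Small-scale turbulence is not covered by this expansion. If it contributes a $Q_{\rm ext}$ of zero mean, it can only raise the expectation value of $|Q|^2$.

We can also bound the chance of an accidental cancellation. A centred Gaussian of any variance has density at most $1/(\sqrt{2\pi e}\,|x|)$ at $x$. If ${\rm Re}\,Q_{\rm ext}$ is such a variable, then for $0<\epsilon<1$

$$
{\rm Prob}\big(|Q|<\epsilon V_*\big)\le\frac{1}{\sqrt{2\pi e}}\ln\frac{1+\epsilon}{1-\epsilon}. \tag{2.16}
$$

For $\epsilon=0.1$ this is below 5%, whatever the strength of the turbulence.

Finally, the termination shock is oblate [26], so rays close to the projected spin axis can meet shocked plasma at $r<R$. Eq. (2.11) is unaffected as long as the flow there keeps the form (2.5). We have not computed the effect of non-radial polar flow, and we assume that it does not cancel $Q_{\rm w}$.

## 3 Photon Flux from GW Conversion in Pulsar Winds

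An isotropic SGWB with characteristic strain $h_c$ has energy density $d\rho_{\rm gw}/df=\pi c^2fh_c^2/4G$, the same convention as in Ref. [19]. Its specific intensity is

$$
I_{\rm gw}=\frac{c}{4\pi}\frac{d\rho_{\rm gw}}{df}=\frac{c^3fh_c^2}{16G}. \tag{3.1}
$$

Each line of sight receives a photon intensity $I_\gamma=PI_{\rm gw}$. In terms of the brightness temperature $T_b=c^2I_\gamma/2k_Bf^2$, Eq. (2.12) becomes

$$
\langle T_b\rangle\ge\frac{h_c^2\,L_{\rm iso}}{32\,k_Bf}. \tag{3.2}
$$

Both Newton's constant and the distance have dropped out. The SGWB makes the wind zone glow with a surface brightness that is bounded below on every ring. The same bound holds for any positively weighted average of rings, such as an annulus or a circular beam centred on the pulsar.

For a split monopole with obliquity $\alpha$, seen at an angle $\zeta$ from the spin axis, App. A gives

$$
L_{\rm iso}=\tfrac32\,L\,s^2\sin^2\zeta,\qquad s=\frac2\pi\arcsin\big[\min(1,\cot\alpha\cot\zeta)\big]. \tag{3.3}
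$$

Since $s$ never increases with $\alpha$, a limit derived at one obliquity holds for all smaller ones. We use $\alpha=70^\circ$ as our reference value.

| Pulsar | $L$ [erg/s] | $\zeta$ | X-ray ring radius | $L_{\rm iso}$ [erg/s] | $GL_{\rm iso}/c^5$ |
|---|---|---|---|---|---|
| J2229+6114 | $2.2\times10^{37}$ | $46^\circ$ | $9''$ | $8.9\times10^{35}$ | $2.5\times10^{-24}$ |
| Crab | $4.6\times10^{38}$ | $61^\circ$ | $\approx15''$ | $8.8\times10^{36}$ | $2.4\times10^{-23}$ |

*Table 1. The two targets, for $\alpha=70^\circ$. The viewing angles and ring radii come from X-ray imaging [27].*

For comparison, the geomagnetic conversion probability is at most about $10^{-33}$ [8]. The inner $3''$ of the Crab wind has a conversion cross section $\pi b^2\langle P\rangle\gtrsim6\times10^{11}\,{\rm cm^2}$. The magnetosphere of the same star has at most about $10^2\,{\rm cm^2}$ (App. B).

### 3.1 Upper Limits

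The induced brightness cannot exceed the observed one. If $T_{\rm obs}$ is an upper bound on the brightness of the inner wind zone, then

$$
h_c\le2.1\times10^{-21}\left(\frac{T_{\rm obs}}{\rm K}\right)^{1/2}\left(\frac{f}{\rm GHz}\right)^{1/2}\left(\frac{10^{36}\,{\rm erg/s}}{L_{\rm iso}}\right)^{1/2}. \tag{3.4}
$$

We subtract no synchrotron emission from the nebula.

**PSR J2229+6114.** This pulsar [28] powers the very faint Boomerang nebula. Lai, Ng and Zhang imaged it with the VLA at 6 GHz, with a $2.3''\times1.8''$ beam [29]. The pulsar is not detected, and the brightest part of the nebula reaches about 0.3 K.

An interferometer can miss smooth emission. The total flux of about 80 mJy [30], spread over the $3'$ nebula, corresponds to 0.12 K. To allow for this and for noise, we adopt $T_{\rm obs}=0.5$ K.

Smoothing the image to a circular $2.3''$ beam cannot raise its maximum. Such a beam centred on the pulsar has 99% of its weight within $3''$, well inside the X-ray ring. Eq. (3.4) then gives

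$$
h_c(6\,{\rm GHz})\lesssim4\times10^{-21}. \tag{3.5}
$$

**The Crab.** The nebula has a flux density of $973\,{\rm Jy}\,(f/{\rm GHz})^{-0.30}$ [31]. Over its $7'\times5'$ outline, this is a mean brightness of $1.4\times10^4$ K at 1 GHz. Arcsecond images exist from 150 MHz to 100 GHz [32–34], and the centre of the nebula is roughly twice as bright as the mean.

We use an annulus near $3''$, which excludes the pulsar, and adopt the ceiling

$$
T_{\rm obs}=6\times10^4\,{\rm K}\,(f/{\rm GHz})^{-2.3}.
$$

This is more than four times the mean. It is an adopted envelope rather than a fit to the images. It gives

$$
h_c\lesssim1.7\times10^{-19}\,(f/{\rm GHz})^{-0.65}. \tag{3.6}
$$

Between the imaged bands, Eq. (3.6) is an interpolation and applies to broadband backgrounds.

| $f$ | Target | $T_{\rm obs}$ [K] | Limit on $h_c$ | Limit on $h_0^2\Omega_{\rm gw}$ |
|---|---|---|---|---|
| 150 MHz | Crab | $4.7\times10^6$ | $6\times10^{-19}$ | $5\times10^{15}$ |
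| 1 GHz | Crab | $6\times10^4$ | $1.7\times10^{-19}$ | $2\times10^{16}$ |
| 3 GHz | Crab | $4.8\times10^3$ | $8\times10^{-20}$ | $4\times10^{16}$ |
| 6 GHz | J2229+6114 | 0.5 | $4\times10^{-21}$ | $3\times10^{14}$ |
| 100 GHz | Crab | 1.5 | $9\times10^{-21}$ | $5\times10^{17}$ |

*Table 2. Upper limits for $\alpha\le70^\circ$. Here $h_0^2\Omega_{\rm gw}=(fh_c/1.26\times10^{-18}\,{\rm Hz})^2$, with $h_0$ the reduced Hubble constant.*

The main parameter uncertainty is the obliquity, whose effect is shown in Table 3.

| $\alpha$ | $45^\circ$ | $60^\circ$ | $70^\circ$ | $80^\circ$ | $89^\circ$ |
|---|---|---|---|---|---|
| J2229+6114, 6 GHz | $1.1\times10^{-21}$ | $2.3\times10^{-21}$ | $3.9\times10^{-21}$ | $8.1\times10^{-21}$ | $8.2\times10^{-20}$ |
| Crab, 1 GHz | $6.0\times10^{-20}$ | $1.1\times10^{-19}$ | $1.7\times10^{-19}$ | $3.6\times10^{-19}$ | $3.6\times10^{-18}$ |

*Table 3. The limit on $h_c$ as a function of the obliquity.*

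For the Crab there is a separate check on $L_{\rm iso}$. The spherical model of Kennel and Coroniti, fitted to the nebula, has a low magnetization $\sigma\simeq0.003$ [35]. Taking $L_{\rm iso}=\sigma L$ weakens Eq. (3.6) by only a factor of 2.5.

We now compare with earlier limits.

- **Galactic magnetospheres.** Even with perfect phase matching, the population of Ref. [19] can reach only $h_c\sim(2\text{–}6)\times10^{-16}$ between 150 MHz and 6 GHz (App. B). Our limits are stronger by about $10^3$ at 150 MHz and 1 GHz, and by about $10^5$ at 6 GHz.
- **Geomagnetic conversion.** Eq. (3.5) is about 250 times below the best limit of Ref. [8] at any frequency. It stays more than ten times below that limit if $\alpha=89^\circ$, or if turbulence cancels 90% of the amplitude as in Eq. (2.16).
- **Higher frequencies.** We claim no improvement above $10^{10}$ Hz, where the M87 analysis begins [14]. Clusters give $h_c\lesssim8\times10^{-22}$ at 90 GHz [12], which is stronger than our limit there.
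- **Primordial fields.** The cosmological limits at 3–30 GHz range from $10^{-24}$ to $10^{-14}$, depending on an unmeasured field [15]. If that field is near its upper bound, they are stronger than ours [12, 15].

To our knowledge, Table 2 gives the strongest conversion limits on an SGWB between 150 MHz and 10 GHz that do not assume a primordial magnetic field.

Like the other limits in this band, ours correspond to $\Omega_{\rm gw}\gg1$. They are direct limits on the GW intensity in the Galaxy, and they do not compete with expansion-rate constraints on a homogeneous cosmological background.

## 4 Conclusion

We have extended graviton-photon conversion around neutron stars from the magnetosphere to the wind. For any radial ultrarelativistic wind, one angular harmonic of the conversion amplitude reduces to a boundary term. As a result, the ring-averaged probability is at least $GL_{\rm iso}/c^5$. Plasma dispersion affects this bound only at second order, and smooth external fields affect it only at order $b^2/R^2$.

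Radio observations of two pulsar wind nebulae then give $h_c\lesssim6\times10^{-19}$ at 150 MHz and $h_c\lesssim4\times10^{-21}$ at 6 GHz. These numbers assume a split-monopole wind with $\alpha\le70^\circ$, the particle content of Sec. 2.3, and no cancellation by the shocked flow. The two targets are independent, so an unfavourable geometry in one does not affect the other.

The best targets are energetic pulsars with faint radio nebulae. Because the limit depends on surface brightness rather than distance, Eq. (3.4) applies directly to any pulsar whose wind zone can be resolved. Arcsecond imaging of J2229+6114 at other frequencies would extend our strongest limit across the radio band.

## A Pulsar Wind Model

Far outside the light cylinder, the oblique split monopole [20, 21] has instantaneous fields

$$
E_\theta=B_\phi=-\frac{V_0}{r}\sin\theta\;{\rm sgn}\big[\cos\alpha\cos\theta+\sin\alpha\sin\theta\cos(\phi-\Omega_s(t-r))\big], \tag{A.1}
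$$

where $\theta$ is measured from the spin axis. Corrections are of order $\Gamma^{-2}$ and $c/\Omega_sr$. Integrating the Poynting flux gives $L=\tfrac23cV_0^2$ for every $\alpha$.

For $|\cot\alpha\cot\theta|<1$, the sign in Eq. (A.1) is positive during a fraction $\pi^{-1}\arccos(-\cot\alpha\cot\theta)$ of each rotation. Its average is therefore $\frac2\pi\arcsin(\cot\alpha\cot\theta)$. Elsewhere it equals ${\rm sgn}\cos\theta$. Evaluating the mean field at $\theta=\pi-\zeta$ gives $V_*=V_0\,s\sin\zeta$, which is Eq. (3.3). The largest value of $r|\mathbf B|$ is $V_{\max}=V_0\cos\alpha$.

The alternating stripes may reconnect before they reach the shock [36]. This does not change the mean field, as is known from Ref. [37]. By Faraday's law, the time-averaged electric field is a gradient. In a radial flow it has no radial component, so its potential is the same function of direction at every radius. While the flow remains ultrarelativistic, $\mathbf B=\hat{\mathbf r}\times\mathbf E$ also continues to hold. This establishes Eq. (2.5).

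Simulated oblique winds have angular profiles that differ from Eq. (A.1) [38]. They change the limits only through $V_*$, as $h_c\propto1/V_*$.

The finite-size correction in Eq. (2.11) can be made explicit. The split monopole has $\Phi(-\hat{\mathbf r})=\Phi(\hat{\mathbf r})$, so Eq. (2.10) becomes $Q_{\rm w}=2\Phi_1(\pi-\psi_0)/\sin\psi_0$. Expanding $\Phi$ in $\mu=\cos\theta$ about $\mu=\cos\zeta$ gives

$$
\frac{Q_{\rm w}}{V_*}=1+\frac{b^2}{8R^2}\,\frac{\Phi_{\mu\mu\mu}\sin^2\zeta-4\,\Phi_{\mu\mu}\cos\zeta}{\Phi_\mu}+O\!\left(\frac{b^4}{R^4}\right). \tag{A.2}
$$

At large obliquity $\Phi_\mu\propto\mu/\sqrt{1-\mu^2}$, and the correction is $-b^2/(8R^2\sin^2\zeta)$. This is below 3% for both targets when $b\le R/3$.

Estimates of the Crab obliquity lie between $45^\circ$ and $70^\circ$ [39]. For J2229+6114, the empirical radio beam half-width [40] is about $25^\circ$ at its period of 51.6 ms. Seeing the beam at $\zeta=46^\circ$ then suggests $\alpha\lesssim70^\circ$.

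The values of $L$ assume a moment of inertia of $10^{45}\,{\rm g\,cm^2}$. Distances enter only the plasma estimates and the cross section quoted in Sec. 3. We use 2 kpc for the Crab, and for J2229+6114 the smallest proposed value, 0.8 kpc [41].

## B Magnetospheric Contribution

The field model of Ref. [19] satisfies $B\le B_0(r_0/r)^3$ outside a star of radius $r_0$. Whatever the phase $\varphi$, Eq. (2.3) then gives $|\mathbf K|\le2B_0r_0^3/b^2$ for $b>r_0$, and $|\mathbf K|\le2B_0r_0$ for $b<r_0$. Integrating Eq. (2.4) over impact parameters,

$$
\sigma_{\rm mag}\le\frac{8\pi GB_0^2r_0^4}{c^4}\simeq2\times10^2\,{\rm cm^2}\left(\frac{B_0}{10^{13}\,{\rm G}}\right)^2\left(\frac{r_0}{10\,{\rm km}}\right)^4 . \tag{B.1}
$$

The more optimistic population of Ref. [19] has $N=8\times10^8$ stars with non-decaying fields. Their $\log_{10}(B_0/{\rm G})$ has mean 12.95 and width 0.55, so the mean of $B_0^2$ is $2\times10^{27}\,{\rm G^2}$.

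For an effective distance $d\approx5$ kpc, the sky-averaged conversion probability is

$$
\frac{N\sigma_{\rm mag}}{4\pi d^2}\lesssim10^{-33}.
$$

The radio background is about 200 K at 150 MHz and at least 2.7 K at 1 and 6 GHz. With Eq. (3.1), the best attainable limits are about $6\times10^{-16}$, $2\times10^{-16}$ and $4\times10^{-16}$, respectively.
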